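# A short proof of the gapless adiabatic theorem for non-semisimple eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the main result of Schmid's paper [S], the adiabatic theorem without spectral gap condition (Theorem 4.2 there), from two elementary lemmas. The first says that the off-diagonal operators in the problem are norm limits of commutators with the bounded operator $(1-A(t))^{-1}$. The second says that any such perturbation averages out. The proof also shows that the theorem's resolvent estimate, its ray condition, and all its regularity assumptions on the eigenvalue are unnecessary.

## 1. Statement

Let $X$ be a complex Banach space and $I=[0,1]$. Suppose the operators $G(t)$, $t\in I$, have a common dense domain $D$. A *solution* of $v'=G(t)v$ is a $C^1$ function into $X$ that takes values in $D$ and satisfies the equation everywhere. An *evolution system for $G$ on $D$* is a strongly continuous family of bounded operators $U(t,s)$, $0\le s\le t\le1$, such that $U(t,s)U(s,r)=U(t,r)$ and, for $y\in D$, the function $U(\cdot,s)y$ is a solution with value $y$ at $s$.

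Our assumption on the generators is the same as in [S].

**(A)** The operators $A(t):D\to X$ generate strongly continuous semigroups, and
$$\|e^{s_nA(t_n)}\cdots e^{s_1A(t_1)}\|\le M\qquad(n\ge1,\ t_1\le\dots\le t_n,\ s_j\ge0).$$
Moreover $A\in W^{1,1}_*(I,L(Y,X))$, where $Y$ is $D$ with the graph norm of $A(0)$. This means that $A(t)y=A(0)y+\int_0^tA'(s)y\,ds$ for $y\in Y$, where $A'$ is strongly measurable and $\|A'(s)\|_{Y\to X}\le g(s)$ for some $g\in L^1(I)$.

As in [S], the dynamics is supplied by Kato's well-posedness theorem [K73, Theorem 1]: *under (A), for each $\varepsilon>0$ there is a unique evolution system $U_\varepsilon$ for $\varepsilon^{-1}A$ on $D$, and*
$$\|U_\varepsilon(t,s)\|\le M,\qquad \partial_sU_\varepsilon(t,s)y=-\varepsilon^{-1}U_\varepsilon(t,s)A(s)y\quad(y\in D).\tag{1}$$
This is the only result we use beyond textbook analysis.

A bounded projection $P$ is *weakly associated* with an operator $A:D\to X$ and a number $\lambda$ if, with $Q=1-P$:

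- $PA\subset AP$ and $PX\subset D$;
- $A-\lambda$ is nilpotent on $PX$;
- $A-\lambda:QD\to QX$ is injective and has dense range.

**Theorem.** *Assume (A). Let $P(t)$, $t\in I$, be a strongly continuously differentiable family of bounded projections with $\operatorname{rk}P(0)<\infty$. Suppose that, for almost every $t$, $P(t)$ is weakly associated with $A(t)$ and some eigenvalue $\lambda(t)$ of $A(t)$.*

**(i)** *The evolution system $V_{0\varepsilon}$ for $\varepsilon^{-1}AP+[P',P]$ exists on $X$, and*
$$\sup_{t\in I}\|(U_\varepsilon(t,0)-V_{0\varepsilon}(t,0))P(0)\|\to0\qquad(\varepsilon\searrow0).$$

**(ii)** *If $X$ is reflexive and $P$ is norm continuously differentiable, then*
$$\sup_{t\in I}\|U_\varepsilon(t,0)-V_\varepsilon(t,0)\|\to0\qquad(\varepsilon\searrow0),$$
*whenever the evolution systems $V_\varepsilon$ for $\varepsilon^{-1}A+[P',P]$ exist on $D$.*

## 2. Previous results and what is new

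Gapless adiabatic theorems for skew-adjoint generators are due to Avron and Elgart [AE] and Bornemann [B], with a short proof by Teufel [T]. Avron, Fraas, Graf and Grech [AFGG] and Schmid [S11] treated Banach space generators in the weakly semisimple case $(A-\lambda)P=0$.

Theorem 4.2 of [S] allows a nilpotent part. It obtains (i) and (ii) under the hypotheses above together with the following:

- $\lambda(t)$ is an eigenvalue for every $t$, and $\lambda$ is absolutely continuous.
- There is an absolutely continuous direction $e^{i\vartheta(t)}$ with $\lambda(t)+\delta e^{i\vartheta(t)}\in\rho(A(t))$ for $0<\delta\le\delta_0$.
- On these rays, $\|(\lambda(t)+\delta e^{i\vartheta(t)}-A(t))^{-1}(1-P(t))\|\le M_0/\delta$.

Schmid's proof is the only one I know at this generality, although I could not search the literature. It mollifies $P'$ and builds an approximate solution of a commutator equation from products of resolvents at $m=\operatorname{rk}P(0)$ points approaching $\lambda(t)$. It then estimates the time derivatives of these singular products and tunes the $m$ distances recursively as functions of $\varepsilon$. Part (ii) needs a second tuning and a duality result for powers of unbounded operators.

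**What is new.** The proof below needs none of these steps and none of the three extra hypotheses. We solve the approximate commutator equation at one time only, directly from the dense range condition, and keep the resulting operator fixed on a short interval. The only resolvent used is the one at the point $1$. Nilpotent parts cost one telescoping identity, and the same averaging lemma gives both (i) and (ii).

**Borrowed ideas.** The comparison term $[P',P]$ is Kato's [K50]. Integrating a commutator by parts goes back to [K50] and [ASY], and the use of approximate commutators to [AE]. Proving an averaging statement for exact differences and then passing to their closure is the pattern of Riesz's proof of the mean ergodic theorem [R]. Freezing the slow time is a standard device of averaging theory.

## 3. Off-diagonal operators are limits of commutators

For $R\in L(X)$, define the closed linear subspace
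$$\mathcal C(R)=\text{operator norm closure of }\{[C,R]:C\in L(X)\},\qquad [C,R]=CR-RC.$$

**Lemma 1.** *Let $1\in\rho(A)$ and $R=(1-A)^{-1}$. Let $P$ be a finite-rank projection weakly associated with $A$ and an eigenvalue $\lambda$, and put $Q=1-P$. Then $QGP\in\mathcal C(R)$ for every $G\in L(X)$. If $X$ is reflexive, then also $PGQ\in\mathcal C(R)$.*

*Proof.* Since $\lambda\ne1$, we can define the bounded operator
$$T=R-(1-\lambda)^{-1}=(1-\lambda)^{-1}(A-\lambda)R.$$
The resolvent $R$ commutes with $P$ and $A$, and it maps $QX$ bijectively onto $QD$. Hence $T$ commutes with $P$, is nilpotent on $PX$, and is injective with dense range as an operator on $QX$. The last two properties pass to powers of a bounded operator. So for some $m\ge1$,
$$\ker T^m=PX,\qquad \overline{\operatorname{ran}T^m}=QX.\tag{2}$$
Since $T-R$ is a scalar, telescoping gives, for every $F\in L(X)$,
$$[F,T^m]=\Big[\sum_{j=0}^{m-1}T^jFT^{m-1-j},\,R\Big]\in\mathcal C(R).\tag{3}$$

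Write $x\otimes\varphi$ for the operator $z\mapsto\varphi(z)x$. Then $P=\sum_{i=1}^d e_i\otimes\varphi_i$, where the $e_i$ form a basis of $PX$ and the $\varphi_i\in X^*$ vanish on $QX$. By (2), $T^me_i=0$ and $\varphi_i\circ T^m=0$. Taking $F=-x\otimes\varphi_i$ and $F=e_i\otimes\psi$ in (3) therefore gives
$$(T^mx)\otimes\varphi_i\in\mathcal C(R),\qquad e_i\otimes(T^m)^*\psi\in\mathcal C(R)\qquad(x\in X,\ \psi\in X^*).\tag{4}$$

Now $QGP=\sum_i(QGe_i)\otimes\varphi_i$, and each $QGe_i$ is a limit of vectors $T^mx$ by (2). So (4) gives $QGP\in\mathcal C(R)$.

Similarly $PGQ=\sum_ie_i\otimes\psi_i$, where $\psi_i=\varphi_i\circ GQ$ vanishes on $PX=\ker T^m$. If $X$ is reflexive, a continuous functional on $X^*$ that annihilates $\operatorname{ran}(T^m)^*$ is evaluation at a vector of $\ker T^m$, so it also annihilates $\psi_i$. By Hahn–Banach, $\psi_i$ lies in the norm closure of $\operatorname{ran}(T^m)^*$. So (4) gives $PGQ\in\mathcal C(R)$. ∎

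## 4. Limits of commutators average out

Assume (A) from now on. Since $A(t)$ generates a bounded semigroup, $1-A(t):Y\to X$ is an isomorphism. Put
$$R(t)=(1-A(t))^{-1}.$$
We have $\|A(t)-A(s)\|_{Y\to X}\le\int_s^tg$ for $s\le t$. By continuity of inversion, $R:I\to L(X,Y)$ is norm continuous. It also has bounded variation, because $R(t)-R(s)=R(t)(A(t)-A(s))R(s)$.

If $w:I\to X$ is differentiable and takes values in $D$, then
$$\partial_s\big(U_\varepsilon(t,s)w(s)\big)=U_\varepsilon(t,s)\big(w'(s)-\varepsilon^{-1}A(s)w(s)\big).\tag{5}$$
This follows from (1) by writing the increment as
$$U_\varepsilon(t,s+h)\big(w(s+h)-w(s)\big)+\big(U_\varepsilon(t,s+h)-U_\varepsilon(t,s)\big)w(s).$$

**Lemma 2.** *Let $K:I\to L(X)$ be norm continuous, with $K(t)\in\mathcal C(R(t))$ for almost every $t$. Then*
$$\|v(t)-U_\varepsilon(t,0)v(0)\|\to0\qquad(\varepsilon\searrow0),$$
*uniformly over $t\in I$ and over all solutions $v$ on $I$ of $v'=(\varepsilon^{-1}A+K)v$ with $\|v(0)\|\le1$.*

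*Proof.* Let $k=\sup_I\|K\|$. By (5),
$$v(t)-U_\varepsilon(t,0)v(0)=\int_0^tU_\varepsilon(t,s)K(s)v(s)\,ds.\tag{6}$$
Gronwall's inequality gives $\|v(t)\|\le M_1:=Me^{Mk}$.

*Step 1: an exact commutator contributes $O(\varepsilon)$.* Fix $C\in L(X)$. We claim that
$$\Big\|\int_a^bU_\varepsilon(t,s)[C,R(s)]v(s)\,ds\Big\|\le c(C)\,\varepsilon\qquad(0\le a\le b\le t),\tag{7}$$
where $c(C)$ is independent of $a,b,t,\varepsilon$ and $v$.

The function $B(s)=R(s)CR(s)$ is continuous into $L(X,Y)$ and has finite total variation $\operatorname{Var}B$ in $L(X)$. Since $AR=R-1$ on $X$ and $RA=R-1$ on $D$, we have $BA-AB=[C,R]$ on $D$.

Put $f(s,r)=U_\varepsilon(t,s)B(r)v(s)$. By (5), its derivative in the first variable is
$$\partial_1f(s,r)=U_\varepsilon(t,s)\big(B(r)v'(s)-\varepsilon^{-1}A(s)B(r)v(s)\big).$$
This is jointly continuous in $(s,r)$, and on the diagonal it equals
$$\partial_1f(s,s)=U_\varepsilon(t,s)\big(\varepsilon^{-1}[C,R(s)]+B(s)K(s)\big)v(s).\tag{8}$$
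For a partition $a=s_0<\dots<s_n=b$, summation by parts gives
$$\sum_{j=1}^n\int_{s_{j-1}}^{s_j}\partial_1f(s,s_j)\,ds=f(b,b)-f(a,a)-\sum_{j=1}^n\big(f(s_{j-1},s_j)-f(s_{j-1},s_{j-1})\big).$$
The right side has norm at most $MM_1(2\sup\|B\|+\operatorname{Var}B)$. As the mesh tends to zero with $\varepsilon,t,v$ fixed, the left side tends to $\int_a^b\partial_1f(s,s)\,ds$. By (8), this proves (7) with
$$c(C)=MM_1\big((2+k)\sup\|B\|+\operatorname{Var}B\big).$$

*Step 2: finitely many commutators suffice.* Fix $\eta>0$. Choose a compact set $E\subset I$ of measure greater than $1-\eta$ such that $K(\tau)\in\mathcal C(R(\tau))$ for all $\tau\in E$. For each $\tau\in E$, choose $C_\tau$ such that
$$\|K(s)-[C_\tau,R(s)]\|<\eta$$
at $s=\tau$. By continuity, this inequality holds on a relatively open interval around $\tau$. Finitely many of these intervals cover $E$. Cutting them at their endpoints, we obtain disjoint intervals $J_1,\dots,J_N$ of total length greater than $1-\eta$, and operators $C_1,\dots,C_N$, such that $\|K-[C_i,R]\|<\eta$ on $J_i$. These choices do not depend on $\varepsilon$, $t$ or $v$.

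In (6), replace $K$ by $[C_i,R]$ on each $J_i$ and by $0$ elsewhere. The error is at most $MM_1(1+k)\eta$. Applying (7) on each interval $J_i\cap[0,t]$ yields
$$\|v(t)-U_\varepsilon(t,0)v(0)\|\le MM_1(1+k)\eta+\varepsilon\sum_{i=1}^Nc(C_i).$$
Let $\varepsilon\to0$ and then $\eta\to0$. ∎

## 5. Proof of the theorem

By uniform boundedness, $\sup_I\|P'\|<\infty$, so $P$ is norm continuous. Projections at distance less than $1$ have equal rank, so every $P(t)$ has finite rank. Put $Q=1-P$. Differentiating $P^2=P$ gives $PP'P=0$, and hence
$$P'P=QP'P,\qquad PP'=PP'Q.\tag{9}$$

**Part (ii).** The function $K=[P',P]$ is norm continuous. By (9) and Lemma 1, $K(t)\in\mathcal C(R(t))$ for almost every $t$. Apply Lemma 2 to $v(t)=V_\varepsilon(t,0)y$ with $y\in D$ and $\|y\|\le1$. Since $D$ is dense, (ii) follows.

**Part (i).** We first check that $V_{0\varepsilon}$ exists. The operators $R(t)$ and $P(t)$ commute for almost every $t$, hence for every $t$ by continuity. Being injective, $R(t)$ maps the finite-dimensional space $P(t)X$ onto itself. Thus, for every $t$, we have $PX\subset D$ and $QAP=0$, the operator $RP+Q$ is invertible, and
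$$AP=P-(RP+Q)^{-1}P.$$
In particular, $AP$ is norm continuous. So $\varepsilon^{-1}AP+[P',P]$ is a strongly continuous family of bounded operators, and Picard iteration gives its evolution system $V_{0\varepsilon}$ on $X$.

Let $v(t)=V_{0\varepsilon}(t,0)x$, where $x\in P(0)X$ and $\|x\|\le1$. By (9) and $QAP=0$,
$$(Qv)'=-P'v+P'Pv=-P'(Qv),\qquad (Qv)(0)=0.$$
Hence $Qv=0$. So $v=Pv$ takes values in $D$ and solves
$$v'=(\varepsilon^{-1}A+K)v,\qquad K=P'P.$$

By (9) and Lemma 1, $K(t)\in\mathcal C(R(t))$ for almost every $t$. Also $K$ is norm continuous: as $t\to s$,
$$K(t)-K(s)=P'(t)\big(P(t)-P(s)\big)+\big(P'(t)-P'(s)\big)P(s)\to0$$
in norm, because $P(s)$ has finite rank. Lemma 2 now gives $(V_{0\varepsilon}(t,0)-U_\varepsilon(t,0))x\to0$, uniformly in $t$ and in $x$ from the unit ball of $P(0)X$. This is (i). ∎

## 6. Complements

The proof is complete, and nothing in this section is needed for it.

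**The theorem is strictly stronger than [S, Theorem 4.2].** Let $\Omega=\{z\in\mathbb C:|z+1|\le1\}$ with area measure. On $X=\mathbb C^2\oplus L^2(\Omega)$, put
$$A_0=\begin{pmatrix}-1&1\\0&-1\end{pmatrix}\oplus(\text{multiplication by }z),\qquad P_0=1\oplus0.$$
For a bounded skew-adjoint $H$, let $A(t)=e^{tH}A_0e^{-tH}$ and $P(t)=e^{tH}P_0e^{-tH}$. Since $\|A(t)+1\|\le1$, each $A(t)$ generates a contraction semigroup, and all our hypotheses hold with $\lambda=-1$. But $\lambda$ is an interior point of $\sigma(A(t))=\Omega$, so the ray condition fails.

**Two other results of [S] follow from the same lemmas.** In both cases below we assume (A) and verify the hypothesis of Lemma 2 for a function $K$. As in part (ii), it follows that $\sup_t\|U_\varepsilon(t,0)-V_\varepsilon(t,0)\|\to0$ whenever the evolution systems $V_\varepsilon$ for $\varepsilon^{-1}A+K$ exist on $D$.

*Several eigenvalues* ([S], third remark after Theorem 4.2). Let $P_1,\dots,P_r$ satisfy the hypotheses of (ii), with eigenvalues $\lambda_1,\dots,\lambda_r$ that are pairwise distinct almost everywhere. For $i\ne j$ and almost every $t$, a power of $A-\lambda_j$ annihilates $P_iP_jX$ and is injective on $P_iX$. So $P_iP_j=0$, for all $t$ by continuity. Put
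$$P_{r+1}=1-\sum_{j=1}^rP_j,\qquad K=\tfrac12\sum_{j=1}^{r+1}[P_j',P_j].$$
By (9), $K$ is a sum of terms $P_iGP_j$ with $i\ne j$. In each term at least one index is at most $r$, so Lemma 1 applies to it.

*Non-uniform gap* ([S, Theorem 3.2], here with any null set of crossings). Let $X$ be arbitrary, and let $P$ be a norm continuously differentiable family of projections of any rank. Suppose that, for almost every $t$, it is a Riesz projection $P=\frac1{2\pi i}\int_\gamma(z-A)^{-1}dz$, where $\gamma$ is a cycle in $\rho(A(t))$. At such a $t$, put
$$G_z=1+(1-z)(z-A)^{-1},\qquad C=\frac1{2\pi i}\int_\gamma G_zP'G_z\,dz.$$
Since $RG_z=G_zR=(z-A)^{-1}$, we have $[G_zP'G_z,R]=[P',(z-A)^{-1}]$. Integrating gives $[C,R]=[P',P]$, so Lemma 2 applies to $K=[P',P]$.

Like [S, Theorem 4.2], our theorem asserts no rate of convergence. The rate estimates in [S] are separate results with additional hypotheses and are not treated here.
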